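# Two results on monochromatic boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every coloring of $\omega_2\times\omega_3$ with countably many colors is constant on the product of two infinite sets. For three factors there is no such bound: it is consistent that the continuum is arbitrarily large and some coloring of its cube with countably many colors takes infinitely many values on every product of three infinite sets. This answers a question of Todorcevic.

&nbsp;

This paper is about *boxes*, by which we mean products $X_0\times\cdots\times X_{d-1}$ of finitely many infinite sets. For $1\le d<\omega$ let $\theta_d$ be the least cardinal $\theta$ such that every coloring $c:\theta^d\to\omega$ is constant on some box. The problem is to locate these cardinals among the alephs. Obviously $\theta_1=\omega_1$. It is well known that $\theta_d\ge\omega_d$, and counting the countable boxes gives $\theta_d\le(2^{\aleph_0})^{+(d-1)}$ for $d\ge2$. So under CH we have $\theta_d=\omega_d$ for every $d$.

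The situation without CH was studied by S. Todorcevic ([7]). He showed that $\theta_2=\omega_2$ follows from Chang's conjecture, and that if Chang's conjecture is false then $\theta_2>\omega_2$ in a c.c.c. extension. He then asked if any of the bounds
$$\theta_2\le\omega_3,\qquad \theta_3\le\omega_4,\qquad \theta_4\le\omega_5,\ \dots$$
can be proved in ZFC (see [8], [9]). We know of no earlier proof of any of them, and of no earlier model in which one of them fails.

We show that the first bound is provable and that all the others are independent. Theorem 1 gives a monochromatic box in every coloring of $\omega_2\times\omega_3$ with countably many colors. Neither cardinal can be lowered in ZFC. For $\omega_3$ this is Todorcevic's result. For $\omega_2$ it follows from the theorem of J. Zapletal ([10]) that there can be arbitrarily many functions from $\omega_1$ to $\omega$, any two of which agree on a finite set only.

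In Theorem 2 we force $\theta_3>\lambda$, and so $\theta_d>\lambda$ for all $d\ge3$, without changing cofinalities. Here $\lambda$ can be any successor cardinal of a ground model which satisfies GCH and has no inaccessible cardinals. Thus not even $\theta_3\le\aleph_\omega$ or $\theta_3\le\aleph_{\omega_1}$ is provable. In fact we only need that there is no inaccessible cardinal below $\lambda$; we do not know if this assumption can be dropped. In Corollary 3 we apply both theorems to sumsets of reals.

The method of Theorem 2 comes from the work of P. Komjáth and S. Shelah on set mappings ([4]). They descend from $\omega_n$ to $\omega$ with a $<\tau$-closed, $\tau^+$-c.c. forcing at each cardinal $\tau$. When two conditions are amalgamated, every tuple belonging to neither of them gets the largest possible value. The point is that two elements already witness that a finite set belongs to neither condition, so the other elements of the set are left over for further use. For us the element left over is the third coordinate. S. Mohsenipour and Shelah ([5]) recast the construction in terms of ordinal-valued functions on pairs, and we use it in that form. Both papers pass through finitely many cardinals. We treat all cardinals up to $\lambda$ at once, with nested conditions of the kind introduced by J. Baumgartner ([1]), and we get past the singular cardinals by letting each finite set receive only finitely many labels.

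**Notation and Definitions.** Our notation is standard, see [3]. In particular $\kappa^{+n}$ is the $n$-th successor of $\kappa$, $g[A]$ is the image of $A$ under $g$, and $q\le p$ means that the condition $q$ is stronger than $p$. We let $[S]^*$ be the set of finite subsets of $S$ with at least two elements. If $t$ is an ordinal-valued function on $[S]^2$ and $u\in[S]^*$, then
$$t[u]=\{t(e):e\in[u]^2\},\qquad t(u)=\max t[u].$$
We write $\langle\xi,\eta\rangle$ for Gödel's pairing function; every infinite cardinal is closed under it.

&nbsp;

**Theorem 1.** *If $\kappa$ is an infinite cardinal and $c:\kappa^{+2}\times\kappa^{+3}\to\kappa$, then there are infinite sets $X\subseteq\kappa^{+2}$ and $Y\subseteq\kappa^{+3}$ such that $c$ is constant on $X\times Y$. In particular, $\theta_2\le\omega_3$.*

**Proof.** For a finite $v\subseteq\kappa^{+3}$ and a color $\nu<\kappa$ put
$$C_\nu(v)=\{x<\kappa^{+2}:c(x,y)=\nu\text{ for every }y\in v\}.$$
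Choose $F(v)\subseteq\kappa^{+2}$ of size at most $\kappa$ which includes every finite $C_\nu(v)$ and has infinite intersection with every infinite $C_\nu(v)$. If $A\subseteq\kappa^{+2}$ and $B\subseteq\kappa^{+3}$, call an ordinal $b<\kappa^{+3}$ *good for $(A,B)$* if $b\notin B$ and $F(v)\subseteq A$ for every finite $v\subseteq B\cup\{b\}$.

Fix surjections $g_\xi:\kappa^+\to\xi$ for $0<\xi<\kappa^{+2}$ and $e_\beta:\kappa^{+2}\to\beta$ for $0<\beta<\kappa^{+3}$. The family
$$\mathcal A=\{g_\xi[i]:0<\xi<\kappa^{+2},\ i<\kappa^+\}$$
has at most $\kappa^{+2}$ members. (This is the small stationary set of Baumgartner and Taylor [2]. We use it in place of cardinal arithmetic, as in Shelah's approachability arguments [6].)

We define an increasing sequence of nonzero ordinals $\mu_i<\kappa^{+3}$ for $i<\kappa^+$. Given $\mu_k$ for $k<i$, write
$$B(A,i)=\bigcup_{k<i}e_{\mu_k}[A]\qquad(A\subseteq\kappa^{+2}).$$
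Choose $\mu_i$ so large that, for every $A\in\mathcal A$, if some ordinal is good for $(A,B(A,i))$ then some ordinal below $\mu_i$ is. This is possible as $|\mathcal A|<\kappa^{+3}$. Let $\mu<\kappa^{+3}$ be the supremum of the $\mu_i$.

Next we define a continuous, $\subseteq$-increasing chain of sets $A_i\subseteq\kappa^{+2}$ of size at most $\kappa$, for $i<\kappa^+$. Start with $A_0=\{0\}$. Given $A_i$, put $B_i=B(A_i,i)$ and choose $A_{i+1}$ so that

(a) $F(v)\subseteq A_{i+1}$ for every finite $v\subseteq B_i\cup\{\mu\}$;

(b) if some ordinal below $\mu_i$ is good for $(A_i,B_i)$, then some element of $e_{\mu_i}[A_{i+1}]$ is;

(c) $g_\xi[i]\subseteq A_{i+1}$ for every nonzero $\xi\in A_i$.

By (c), the union of the $A_i$ is an ordinal $\alpha$, and $0<\alpha<\kappa^{+2}$. The sets $B_i$ also form a continuous increasing chain of sets of size at most $\kappa$. Let $B\subseteq\mu$ be their union.

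For a sufficiently large regular $\chi$, take an elementary submodel $N$ of $H(\chi)$ with $|N|=\kappa$ and $\kappa+1\subseteq N$ which contains $c$, $\alpha$, $g_\alpha$ and the two chains. Then $\delta=N\cap\kappa^+$ is a limit ordinal below $\kappa^+$.

**Claim 1.** *$N\cap\alpha=A_\delta\in\mathcal A$ and $N\cap B=B_\delta$.*

**Proof of Claim.** Suppose that a continuous increasing chain $(Z_i:i<\kappa^+)$ of sets of size at most $\kappa$ belongs to $N$. Then $Z_i\subseteq N$ for $i<\delta$, and by elementarity every element of $N\cap\bigcup_iZ_i$ is in some $Z_i$ with $i<\delta$. So $N\cap\bigcup_iZ_i=Z_\delta$. Apply this to the chains $A_i$, $g_\alpha[i]$ and $B_i$. $\square$

**Claim 2.** *Some $b\in B$ is good for $(A_\delta,B_\delta)$.*

**Proof of Claim.** By (a) and continuity, $\mu$ is good for $(A_\delta,B_\delta)$. As $A_\delta\in\mathcal A$, so is some ordinal below $\mu_\delta$. By (b) there is such an ordinal in $e_{\mu_\delta}[A_{\delta+1}]\subseteq B_{\delta+1}$. $\square$

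Fix such a $b$ and let $\nu=c(\alpha,b)$. We choose distinct $a_0,a_1,\ldots\in A_\delta$ and distinct $b_0,b_1,\ldots\in B_\delta$ so that for every $k$ the coloring $c$ has the constant value $\nu$ on
$$\{a_0,\dots,a_{k-1},\alpha\}\times\{b_0,\dots,b_{k-1},b\}.$$

Assume that this holds for $k$, and set $v=\{b_0,\dots,b_{k-1},b\}$. As $b$ is good, $F(v)\subseteq A_\delta\subseteq\alpha$. Hence $\alpha\in C_\nu(v)\setminus F(v)$, so $C_\nu(v)$ is infinite, and therefore $C_\nu(v)\cap F(v)$ is infinite. Let $a_k$ be an element of it not chosen before.

Now $b$ witnesses that there is a $y\in B\setminus\{b_0,\dots,b_{k-1}\}$ with $c(x,y)=\nu$ for all $x\in\{a_0,\dots,a_k,\alpha\}$. All parameters of this statement are in $N$, so there is such a $y$ in $N\cap B=B_\delta$. Let it be $b_k$.

The sets $X=\{a_k:k<\omega\}$ and $Y=\{b_k:k<\omega\}$ are as required. $\square$

&nbsp;

In three dimensions the counterexample can even be induced by a coloring of pairs. If $X_0,X_1,X_2$ are disjoint sets, let $E(X_0,X_1,X_2)$ be the set of those pairs which meet two of them.

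**Theorem 2.** (GCH) *Let $\lambda$ be an uncountable successor cardinal with no inaccessible cardinal below it. Then in some cofinality-preserving generic extension $2^{\aleph_0}=\lambda$, and there is a function $f:[\lambda]^2\to\omega$ which is unbounded on $E(X_0,X_1,X_2)$ whenever $X_0,X_1,X_2$ are disjoint infinite subsets of $\lambda$. In particular, $\theta_3>\lambda$ holds there.*

**Proof.** The last statement follows from the others. Put $c(x,y,z)=f(\{x,y,z\})$ if $x,y,z$ are distinct, and $c(x,y,z)=0$ otherwise. Every box contains a box with disjoint sides, so $c$ is unbounded on every box.

Let $R$ be the set of infinite regular cardinals $\rho\le\lambda$. By our hypotheses every uncountable member of $R$ is a successor cardinal.

**Claim 1.** *There is a one-to-one function $j$ on the infinite cardinals $\kappa\le\lambda$ with $j(\kappa)<\kappa$.*

**Proof of Claim.** By induction on the infinite cardinal $\mu\le\lambda$ we find such a function $j_\mu$ for the cardinals up to and including $\mu$. Set $j_\omega(\omega)=0$. If $\mu>\omega$, then $\mu$ is a successor or is singular. So there are infinite cardinals $\mu_i<\mu$ $(i<\vartheta)$, with $\vartheta\le\mu_0$, such that every cardinal below $\mu$ is at most some $\mu_i$. Put $j_\mu(\mu)=0$. For $\kappa<\mu$ take the least $i$ with $\kappa\le\mu_i$, and put $j_\mu(\kappa)=\langle i,j_{\mu_i}(\kappa)\rangle+1$. This is below $\kappa$, since either $i=0$ or $i<\mu_0<\kappa$. $\square$

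For $\omega\le\xi<\lambda$ let $\varphi(\xi)=j(|\xi|)$. For $x\subseteq\lambda$ let $\operatorname{cl}(x)$ be the closure of $x$ under $\varphi$. As $\varphi(\xi)<\xi$, the closure of a finite set is finite.

A condition of our notion of forcing $P$ consists of a set $s_\rho$ and a function $t_\rho$ for each $\rho\in R$, and a function $h_\rho$ for each uncountable $\rho\in R$. We call these its *level* $\rho$. There are five requirements, of which the first two are the following.

(1) $s_\rho\in[\lambda]^{<\rho}$, and $s_\rho\subseteq s_\sigma$ for $\rho<\sigma$. Further, $t_\rho:[s_\rho]^2\to\rho$, and if $\rho=\kappa^+$ then $h_\rho:[s_\rho]^*\to\kappa$.

(2) For each $u\in[\lambda]^*$, the set $\{h_\rho(u):\omega<\rho\in R,\ u\subseteq s_\rho\}$ is finite.

For $u\in[s_\rho]^*$ we can therefore define the finite set
$$H_\rho(u)=\operatorname{cl}\bigl(u\cup\{h_\sigma(u):\rho<\sigma\in R\}\bigr).$$
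The next requirement concerns the lowest level.

(3) If $u\in[s_\omega]^*$, then $|H_\omega(u)|\le t_\omega(u)$ and $H_\omega(u)\cap\omega\subseteq t_\omega(u)$.

Finally, whenever $\rho>\omega$ and $u,v\in[s_\rho]^*$ are distinct sets with $t_\rho(u)=t_\rho(v)$ and $h_\rho(u)=h_\rho(v)$, we require

(4) $t_\rho[u]=t_\rho[v]$ and $H_\rho(u)\cap\rho=H_\rho(v)\cap\rho$;

(5) $t_\rho(u\cup v)>t_\rho(u)$.

We write $s^p_\rho$, $t^p_\rho$, and so on, for the objects belonging to $p$. Set $q\le p$ if $s^q_\rho\supseteq s^p_\rho$, $t^q_\rho\supseteq t^p_\rho$ and $h^q_\rho\supseteq h^p_\rho$ at every level. Notice that if $u\in[s^p_\rho]^*$, then $h^p_\sigma(u)$ is defined for all $\sigma>\rho$. So $H_\rho(u)$ does not change when the levels above $\rho$ are extended. By GCH, $|P|\le\lambda^{<\lambda}=\lambda$.

Say that two conditions $p$ and $q$ *agree at* $\rho$ if the following hold, where for $\rho=\omega$ only the clause on $t_\omega$ in (i) applies.

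(i) $t^p_\rho$ and $t^q_\rho$ coincide on their common domain, and so do $h^p_\rho$ and $h^q_\rho$.

(ii) If $u\in[s^p_\rho]^*$, $v\in[s^q_\rho]^*$, $t^p_\rho(u)=t^q_\rho(v)$ and $h^p_\rho(u)=h^q_\rho(v)$, then $t^p_\rho[u]=t^q_\rho[v]$ and $H^p_\rho(u)\cap\rho=H^q_\rho(v)\cap\rho$.

**Claim 2.** *If $p$ and $q$ agree at every $\rho\in R$, then they are compatible.*

**Proof of Claim.** Put $s_\rho=s^p_\rho\cup s^q_\rho$. Call $u\in[s_\rho]^*$ *old* at $\rho$ if it is included in $s^p_\rho$ or in $s^q_\rho$, and *new* at $\rho$ otherwise. A set is new exactly when it includes a new pair. On the old sets we keep the values of $t_\rho$ and $h_\rho$ given by $p$ or $q$; by (i) this is unambiguous.

For $u\in[s_\lambda]^*$ let $\kappa(u)$ be the least infinite cardinal $\kappa$ with $u\subseteq s_{\kappa^+}$. For each $\kappa$ there are at most $\kappa$ sets with $\kappa(u)=\kappa$, so we can give them distinct indices $i(u)<\kappa$. Then
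$$\ell(u)=\langle j(\kappa(u)),i(u)\rangle$$
is a one-to-one function, and $\ell(u)<\kappa$ whenever $u\subseteq s_{\kappa^+}$. If $u$ is new at $\rho>\omega$, set $h_\rho(u)=\ell(u)$. In this way $u$ gets at most one value besides those it had in $p$ and $q$, so (2) holds.

The sets $H_\rho(u)$ are now determined. If $u\subseteq s^p_\rho$ then $H_\rho(u)=H^p_\rho(u)$, and likewise for $q$.

For each $\rho\in R$ choose $\zeta_\rho<\rho$ above all values of $t^p_\rho$ and $t^q_\rho$, and let $t_\rho$ take the value $\zeta_\rho$ on every new pair. Then (1) holds. As $s_\omega$ is finite, we can take $\zeta_\omega$ so large that (3) holds for the new sets. For the old sets (3) is inherited.

It remains to check (4) and (5). Let $u\ne v$ have the same values of $t_\rho$ and $h_\rho$. The new sets are precisely those on which $t_\rho$ is $\zeta_\rho$, and $h_\rho$ is one-to-one on them. So $u$ and $v$ are both old. Now (4) follows from (4) in $p$ or $q$, or from (ii). If $u\cup v$ is old, then (5) is inherited from $p$ or $q$. If it is new, then $t_\rho(u\cup v)=\zeta_\rho>t_\rho(u)$. $\square$

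**Claim 3.** *If $\rho\in R$ and $p_\xi\in P$ for $\xi<\rho^+$, then there are $\xi<\eta$ such that $p_\xi$ and $p_\eta$ agree at every $\sigma\le\rho$ in $R$.*

**Proof of Claim.** As $\rho^{<\rho}=\rho$, we may assume that the sets $s^{p_\xi}_\rho$ form a $\Delta$-system with root $a$. For each of our conditions and each $\sigma\le\rho$ in $R$, record the set $s_\sigma\cap a$ and the restrictions of $t_\sigma$ and $h_\sigma$ to its subsets. If $\sigma>\omega$, also record
$$\bigl\{\bigl(t_\sigma(u),\,h_\sigma(u),\,t_\sigma[u],\,H_\sigma(u)\cap\sigma\bigr):u\in[s_\sigma]^*\bigr\}.$$
There are fewer than $\rho$ levels involved, and at each level there are at most $\rho^{<\rho}$ possibilities. So there are at most $\rho$ possible records, and two of the conditions have the same one. These two satisfy (i), as their sets $s_\sigma$ meet only inside $a$. They satisfy (ii), as they have the same quadruples, and by (4) the first two entries of a quadruple determine the last two. $\square$

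**Claim 4.** *Let $\rho$ be an infinite regular cardinal, and let $p$ force that $\dot g$ is a function from $\rho$ into the ordinals. Then there are $q\le p$ and a set $Z$ with $|Z|\le\rho$ such that $q$ forces $\operatorname{ran}\dot g\subseteq Z$. Consequently $P$ preserves cofinalities.*

**Proof of Claim.** As $|P|\le\lambda$, we may assume that $\rho<\lambda$. Suppose that there are no such $q$ and $Z$. We construct conditions $p_\xi\le p$, ordinals $i_\xi<\rho$ and distinct ordinals $\beta_\xi$, for $\xi<\rho^+$, so that $p_\xi$ forces $\dot g(i_\xi)=\beta_\xi$ and the levels above $\rho$ of the $p_\xi$ form an increasing chain.

At stage $\xi$ define $q_\xi$ as follows. At the levels $\sigma\le\rho$ it is equal to $p$. At the levels $\sigma>\rho$ it is the union of $p$ and the $p_\eta$ for $\eta<\xi$. Requirement (1) holds, since $|\xi|\le\rho$ and the $\sigma$ in question are regular. If a finite set is included in $s^{q_\xi}_\sigma$, then it is included in $s^r_\sigma$ for a single $r$ among $p$ and the $p_\eta$. On its subsets, $q_\xi$ has the same values as $r$ at all levels from $\sigma$ upwards. This gives (3), (4) and (5). Applied to the least $\sigma$ with $u\subseteq s^{q_\xi}_\sigma$, it also gives (2). So $q_\xi$ is a condition extending $p$.

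By assumption, $q_\xi$ does not force $\operatorname{ran}\dot g\subseteq\{\beta_\eta:\eta<\xi\}$. We can therefore choose $p_\xi\le q_\xi$, $i_\xi$ and $\beta_\xi$ as required.

There are $\rho^+$ indices $\xi$ with the same $i_\xi$. By Claim 3 there are $\xi<\eta$ among them such that $p_\xi$ and $p_\eta$ agree at all levels up to $\rho$. They also agree at the higher levels, because there $p_\eta$ extends $p_\xi$. By Claim 2 they are compatible, which contradicts $\beta_\xi\ne\beta_\eta$.

It follows that no regular cardinal above $\rho$ can have cofinality $\rho$ in the extension. As $\rho$ was arbitrary, cofinalities are preserved. $\square$

Let $G\subseteq P$ be generic, and work in $V[G]$. For $x<\lambda$, the condition in which every $s_\rho$ is $\{x\}$ agrees with every condition at every level. So by Claim 2 each finite subset of $\lambda$ is included in $s^p_\omega$ for some $p\in G$. Taking unions over $G$, we get functions $t_\rho$ on $[\lambda]^2$ and $h_\rho$, $H_\rho$ on $[\lambda]^*$, and they satisfy (2)–(5) with $\lambda$ in place of $s_\rho$. Set
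$$f=t_\omega,\qquad H=H_\omega.$$
If $\rho=\kappa^+\le\lambda$, then

(6) $h_\rho(u)\in H(u)\cap\kappa$ and $H(u)\setminus\kappa\subseteq H_\rho(u)$.

The second statement holds because $h_\sigma(u)<\kappa$ for $\omega<\sigma\le\rho$, and $\kappa$ is closed under $\varphi$.

Suppose, toward a contradiction, that $X_0,X_1,X_2$ are disjoint infinite subsets of $\lambda$ and $f$ is bounded on $E=E(X_0,X_1,X_2)$. A *triangle* is a three-element set which meets each $X_i$. Call a family $\mathcal U\subseteq[\lambda]^*$ *tame* if all but finitely many elements of $\bigcup\{[u]^2:u\in\mathcal U\}$ are in $E$. The family of all triangles is tame. Write $H(\mathcal U)=\bigcup\{H(u):u\in\mathcal U\}$. By induction on the infinite cardinal $\mu\le\lambda$ we prove

$(*_\mu)$ *$H(\mathcal U)\cap\mu$ is finite for every tame family $\mathcal U$.*

If $\mathcal U$ is tame, then $t_\omega(u)$ is bounded for $u\in\mathcal U$. By (3) this gives $(*_\omega)$, and it also shows that $|H(u)|$ is bounded for $u\in\mathcal U$.

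**Claim 5.** *If $\kappa<\lambda$, then $(*_\kappa)$ implies $(*_{\kappa^+})$.*

**Proof of Claim.** Write $\rho=\kappa^+$, $t=t_\rho$ and $h=h_\rho$. By $(*_\kappa)$ and (6), $h$ takes finitely many values on every tame family. So (4) yields the following.

(7) If $\mathcal U$ is tame and $\{t(u):u\in\mathcal U\}$ is finite, then $\bigcup_{u\in\mathcal U}t[u]$ and $\bigcup_{u\in\mathcal U}(H_\rho(u)\cap\rho)$ are finite.

Let $m<\omega$ exceed the number of values which $h$ takes on triangles. Fix an $m$-element set $K_i\subseteq X_i$ for each $i<3$. We observe the following.

(8) If $e\in E$ is disjoint from $X_i$, then $t(e\cup K_i)>t(e)$.

Indeed, otherwise $t$ has the value $t(e)$ on each of the $m$ triangles $e\cup\{x\}$, $x\in K_i$. Two of them, say $e\cup\{x\}$ and $e\cup\{x'\}$, have the same value of $h$. Then (5) gives $t(e\cup\{x,x'\})>t(e)$, a contradiction.

Now let $w=K_0\cup K_2$ and $y\in X_1$. By (8), the maximum of $t$ over the pairs in $w\cup\{y\}$ is not attained at a pair containing $y$. So $t(w\cup\{y\})=t(w)$. The family $\{w\cup\{y\}:y\in X_1\}$ is tame, so by (7), $t$ takes finitely many values on the pairs between $K_0$ and $X_1$. By symmetry the same holds for the pairs between $K_0$ and $X_2$.

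Next consider the tame family of the sets $u=K_0\cup\{y,z\}$, where $y\in X_1$ and $z\in X_2$. By (8), $t(u)$ is attained at a pair which meets $K_0$. We have just seen that such pairs give only finitely many values. By (7) again, $t$ takes finitely many values on the pairs between $X_1$ and $X_2$. By symmetry, $t$ takes finitely many values on the whole of $E$.

Hence (7) applies to every tame family $\mathcal U$. By (6), $H(\mathcal U)\cap(\rho\setminus\kappa)$ is finite, and $H(\mathcal U)\cap\kappa$ is finite by $(*_\kappa)$. $\square$

**Claim 6.** *If $\mu<\lambda$ is an uncountable limit cardinal and $(*_\kappa)$ holds for all infinite cardinals $\kappa<\mu$, then $(*_\mu)$ holds.*

**Proof of Claim.** Let $\mathcal U$ be tame and put $S=H(\mathcal U)\cap\mu$. The function $\varphi$ maps $S\setminus\omega$ into $S$. As $j$ is one-to-one, the elements of $S$ with a given image all have the same cardinality $\kappa<\mu$. They therefore lie in the finite set $S\cap\kappa^+$. So $\varphi$ is finite-to-one on $S\setminus\omega$.

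Take $n<\omega$ with $|H(u)|\le n$ for all $u\in\mathcal U$. Each $H(u)$ is closed under $\varphi$, and $\varphi(\xi)<\xi$. So every element of $S$ is taken into the finite set $S\cap\omega$ by at most $n$ applications of $\varphi$. It follows that $S$ is finite. $\square$

We have proved $(*_\lambda)$. But $u\subseteq H(u)$ for every $u$, so if $\mathcal U$ is the family of all triangles, then $H(\mathcal U)$ includes the infinite set $X_0$. This contradiction shows that $f$ is as required.

**Claim 7.** *In $V[G]$, $2^{\aleph_0}=\lambda$.*

**Proof of Claim.** The function $f$ has no infinite homogeneous set. So $\lambda\le2^{\aleph_0}$ by the Erdős–Rado theorem $(2^{\aleph_0})^+\to(\aleph_1)^2_\omega$ (see [3]).

Conversely, let $r\subseteq\omega$ have the name $\dot r$, and for each $n$ choose $p_n\in G$ deciding whether $n\in\dot r$. By Claim 4, some countable $Q\subseteq P$ from $V$ contains all the $p_n$. The set
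$$T=\{(n,q)\in\omega\times Q:q\Vdash n\in\dot r\}$$
is in $V$, and $r=\{n:(n,q)\in T\text{ for some }q\in G\}$. In $V$ there are at most $\lambda^{\aleph_0}=\lambda$ countable subsets of $\omega\times P$. $\square$

This completes the proof of Theorem 2. $\square$

&nbsp;

The two theorems together separate sums of two sets of reals from sums of three.

**Corollary 3.** *If $2^{\aleph_0}\ge\aleph_3$, then every coloring of $\mathbb R$ with countably many colors is constant on $A+B$ for some infinite sets $A,B$. In the model of Theorem 2 there is a coloring of $\mathbb R$ with countably many colors which is not constant on $A+B+C$ for any infinite sets $A,B,C$.*

**Proof.** For the first statement take distinct reals $r_\xi$ $(\xi<\omega_3)$, give $(\xi,\eta)$ the color of $r_\xi+r_\eta$, and apply Theorem 1.

For the second, fix a basis of $\mathbb R$ over $\mathbb Q$ indexed by $\lambda$, so that every real has a finite support in $\lambda$. Color a real by the sequence of its nonzero coefficients, together with the maximum of $f$ over the pairs in its support (0 if there are none).

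Suppose that $A+B+C$ is monochromatic. Each of $A,B,C$ has a translate inside $A+B+C$. So the elements of each have supports of bounded size, and coefficients from a finite set. In particular, each of the three sets gives infinitely many distinct supports. Passing to infinite subsets, we may assume that the supports from each of them form a $\Delta$-system with nonempty petals, where a petal is a support minus the root. Choosing elements from the three sets in turn, we may further assume that all petals are pairwise disjoint and miss the three roots.

Pick one point from each petal. This gives disjoint infinite sets $X_0,X_1,X_2\subseteq\lambda$. The points picked for $a\in A$, $b\in B$ and $c\in C$ all belong to the support of $a+b+c$. So $f$ is bounded on $E(X_0,X_1,X_2)$, contrary to Theorem 2. $\square$
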